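\documentclass{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bK}{\mathbf{K}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\fN}{\mathfrak{N}}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Qcoh}{Qcoh}
\DeclareMathOperator{\gtp}{gtp}
\DeclareMathOperator{\arity}{ar}

\begin{document}

\title{Stability of Kaplansky Classes by Counting Spans}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{03C45, 03C48, 03C60, 20M30}

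\begin{abstract}
Cox proved that Uniformly Stationary Kaplansky classes of modules, quasicoherent sheaves and acts are stable when they are closed under pure extensions. He deduced this from a stability theorem for categories of structures. We give a short proof of both results: each Galois type is determined by a span of small structures, and these spans can be counted directly. The proof needs no Kaplansky or L\"owenheim--Skolem hypothesis at the cardinal of stability, and no extra hypothesis for categorical purity of sheaves. For modules, uniformity can be dropped as well.
\end{abstract}

\maketitle

\section{Introduction}

Kaplansky classes were introduced by Enochs and L\'opez-Ramos \cite{EL} in relative homological algebra, and their model theory has been taken up only recently. Paolini and Shelah \cite{PS} showed that an abstract elementary class of modules with pure embeddings can be unstable. Mazari-Armida and Trlifaj \cite{MT} showed that deconstructible classes are always stable, even without amalgamation. Cox \cite{Cox} extended this to the \textbf{Uniformly Stationary Kaplansky} classes, which also include the flat Mittag-Leffler modules and the Drinfeld vector bundles. We give a short proof of his theorem in the following form.

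\begin{theorem}\label{thm_applications}
Let $\bK$ be an isomorphism-closed class of $R$-modules, and suppose that
\begin{enumerate}[label=(\roman*)]
\item $\kappa>|R|$ is a regular uncountable cardinal;
\item $\lambda$ is an infinite cardinal with $\lambda^{<\kappa}=\lambda$;
\item $\bK$ is closed under pure extensions;
\item $\bK$ is ${<}\kappa$-Uniformly Stationary Kaplansky.
\end{enumerate}
Then $(\bK,\mathrm{Mono})$, $(\bK,\mathrm{Pure})$ and $(\bK,\bK\text{-}\mathrm{Pure})$ are $\lambda$-stable. The theorem also holds in these settings:
\begin{enumerate}
\item $\Qcoh(\cR)$ with geometric purity, where $\cR$ is a flat diagram of rings whose signature has size $<\kappa$. If $\cR$ comes from a quasicompact semi-separated scheme, categorical purity may be used instead.
\item $S$-Act with Rees quotients, where $S$ is a monoid of size $<\kappa$. For $\mathrm{Pure}$ and $\bK\text{-}\mathrm{Pure}$ we assume that $S$ is linearly ordered.
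\end{enumerate}
\end{theorem}

This is \cite[Theorems 1.1 and 7.3]{Cox} with two hypotheses deleted: that $\bK$ is also $\lambda$-Uniformly Stationary Kaplansky and, for categorical purity, that the witnessing models are closed under sufficiently long sequences. Cox obtains these results from his main theorem \cite[Theorem 5.2]{Cox}, a sufficient condition for stability in categories of structures. We prove that theorem too, again without its L\"owenheim--Skolem hypothesis at $\lambda$ (Theorem \ref{thm_general}).

For modules the argument runs as follows. Given $A\subseteq B$ and $b\in B$, the Kaplansky property supplies a small submodule $B_0\ni b$ such that the type of $b$ over $A$ can be computed in $P=A+B_0$. Now $P$ arises by gluing $B_0$ to $A$ along $A\cap B_0$, and there are at most $\lambda^{<\kappa}$ ways to do that.

The object $P$, and the reasons why it belongs to $\bK$ and is pure in $B$, are taken from \cite{Cox}; pushouts play a similar role in \cite{MT}. Counting types by their small bases is the classical route from local character and uniqueness to stability, as in \cite[Corollary 8.16]{LRV}. Our point is that this count can be applied at once, and that it replaces most of the machinery. Cox uses three elementary submodels of the universe. A small one produces $P$, and one of size $\lambda$ shrinks $B$. A third, closed under short sequences and (by reflection) under pushouts, receives a copy of $P$. Only the first is used here. We also treat modules, sheaves and acts in a single argument, with no need to prove that purity survives pushouts or that traces are quasicoherent. No result of \cite{Cox} is assumed.

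Beard and Mazari-Armida \cite{BM} recently studied stability in abstract classes by set-theoretic methods, and they note that \cite[Theorem 1.1]{Cox} can be recovered from their Theorem 3.4. We have seen only part of that paper, and we claim no priority over it for the weakening of the hypotheses.

\textbf{Conventions.} Throughout, $\kappa$ is regular and uncountable, and \textbf{small} means of cardinality $<\kappa$. The cardinal $\lambda$ is infinite and satisfies $\lambda^{<\kappa}=\lambda$, so $\kappa\le\lambda$. Acts are left acts and are nonempty, as in \cite{KKM}. A monoid $S$ is \textbf{linearly ordered} if $s\in St$ or $t\in Ss$ for all $s,t\in S$.

\section{Stationary classes and Kaplansky classes}\label{sec_defs}

\subsection{Stationary classes}

Following \cite{Cox}, a class $\Gamma$ of small sets is \textbf{stationary} if every small set is contained in some $\fN\in\Gamma$ such that $(\fN,\in)\prec_1(V,\in)$ and $\fN\cap\kappa$ is an ordinal. We use only this immediate consequence:
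\begin{equation}\label{eq_stat}
\begin{gathered}
\text{every small set is contained in some $\fN\in\Gamma$ that is closed under}\\
\text{all functions of finitely many variables that belong to $\fN$.}
\end{gathered}
\end{equation}

\subsection{Modules, acts and sheaves as structures}

For a sorted, possibly infinitary signature $\cL$, let $\Str\cL$ be the category of $\cL$-structures and homomorphisms. We write $|\cL|$ for the number of sorts and symbols, and $\arity(\cL)$ for the least infinite regular cardinal above all the arities.

The categories $R$-Mod and $S$-Act are full subcategories of $\Str\cL$ for their usual finitary signatures. So is $\Qcoh(\cR)$, for a flat diagram of rings $\cR\colon\cQ\to\mathrm{Rings}$ \cite{EE}. Its signature has a sort for each vertex $v$ of $\cQ$, carrying the $\cR(v)$-module operations, and a unary function symbol for each arrow. It is an abelian category in which kernels, cokernels and sums are computed at each vertex. For a scheme $X$ one takes as $\cQ$ a family of affine open sets that covers $X$ and covers the intersection of any two of its members, with $\cR(U)=\mathcal{O}_X(U)$. Then $\Qcoh(\cR)$ is equivalent to $\Qcoh(X)$.

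For acts, $B/A$ denotes the Rees quotient and $A+C$ denotes the union $A\cup C$. In all three categories, subobjects $A,C$ of $B$ with nonempty intersection satisfy:
\begin{equation}\label{eq_sum}
A+C \text{ is the pushout of } A\leftarrow A\cap C\rightarrow C,\qquad\text{and}\qquad (A+C)/C\cong A/(A\cap C).
\end{equation}

\subsection{Uniformly Stationary Kaplansky classes}

A class $\bK$ of objects in one of these categories is \textbf{${<}\kappa$-Uniformly Stationary Kaplansky} if there is a stationary class $\Gamma$ such that
\begin{equation}\label{eq_Kap}
\fN\cap K\in\bK\quad\text{and}\quad K/(\fN\cap K)\in\bK\qquad\text{whenever }\fN\in\Gamma\text{ and }K\in\fN\cap\bK.
\end{equation}
It is \textbf{closed under pure extensions} if $B\in\bK$ whenever $B$ has a pure subobject $A$ with $A,B/A\in\bK$. (Purity is recalled in Section \ref{sec_purity}.) The three categories in Theorem \ref{thm_applications} have object class $\bK$. Their morphisms are, respectively, the embeddings, the pure embeddings, and the pure embeddings with quotient in $\bK$.

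\section{Stability and small factorizations}\label{sec_stability}

In this section $\cK\subseteq\cC$ are subcategories of $\Str\cL$, not necessarily full. Both are closed under isomorphisms: with each object they contain every isomorphism of structures out of it (see Remark \ref{rem_iso}). We assume that
\begin{equation}\label{eq_arith}
|\cL|<\kappa\qquad\text{and}\qquad \mu^{<\arity(\cL)}<\kappa\ \text{ for all }\mu<\kappa.
\end{equation}
The second condition is automatic when $\cL$ is finitary.

Fix an object $A$ of $\cK$, and consider pairs $(\bar b,f)$ where $f\colon A\to B$ is in $\cK$ and $\bar b$ is a sequence in $B$ of length $<\kappa$. The \textbf{Galois type} $\gtp(\bar b;f)$ is the class of $(\bar b,f)$ under the equivalence relation generated by
\begin{equation}\label{eq_gtp}
(\bar b,f)\sim(e(\bar b),ef)\qquad\text{for every $\cK$-morphism $e$ with domain $B$.}
\end{equation}
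This is the same relation as the one generated by amalgamation. The category $\cK$ is \textbf{$\lambda$-stable} if there are at most $\lambda$ Galois types of single elements over each object of size $\lambda$.

\begin{definition}\label{def_fact}
A \textbf{small factorization} of $(\bar b,f)$ consists of a diagram in $\cC$
\[
\begin{tikzcd}
A \arrow[r,"h"] & P \arrow[r,"e"] & B\\
A_0 \arrow[u,hook] \arrow[r,"g"'] & B_0 \arrow[u,"j"'] &
\end{tikzcd}
\]
and a sequence $\bar c$ in $B_0$, such that:
\begin{itemize}
\item $A_0$ is a small substructure of $A$, $B_0$ is small, and the square is a pushout in $\cC$;
\item $h$ and $e$ lie in $\cK$, $eh=f$, and $ej(\bar c)=\bar b$.
\end{itemize}
Its \textbf{code} is $(A_0,B_0,g,\bar c)$.
\end{definition}

\begin{lemma}\label{lem_count}
If $|A|\le\lambda$, then the pairs over $A$ that have a small factorization realize at most $\lambda$ Galois types.
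\end{lemma}

\begin{proof}
The code determines the type. Indeed, suppose that $(\bar b,f)$ and $(\bar b',f')$ have factorizations with the same code. Then $P$ and $P'$ are pushouts of the same span, so there is an isomorphism $i\colon P\to P'$ with $ih=h'$ and $ij=j'$. Applying \eqref{eq_gtp} to $e$, $i$ and $e'$ gives
\[
\gtp(\bar b;f)=\gtp(j(\bar c);h)=\gtp(j'(\bar c);h')=\gtp(\bar b';f').
\]

It remains to count codes. After replacing $B_0$ by an isomorphic copy, we may assume that its universe is a subset of $\lambda$. To specify a code, list the elements of $A_0$, the elements of $B_0$ with their sorts, the entries in the tables of the operations and relations of $B_0$, the graph of $g$, and the indexed terms of $\bar c$. By \eqref{eq_arith} there are fewer than $\kappa$ items, and each is a sequence of length $<\kappa$ from $A\cup\lambda\cup\cL$. So there are at most $(\lambda^{<\kappa})^{<\kappa}=\lambda$ codes.
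\end{proof}

Cox's general theorem follows at once. Condition $(*)$ below is the part that we need of his \emph{${<}\kappa$-Uniformly Stationary LS Property with factoring through $\cK$}. As in \cite{Cox}, writing $f\in\fN$ includes the requirement that the domain and codomain of $f$ belong to $\fN$.

\begin{theorem}\label{thm_general}
Suppose that $\cC$ has pushouts, and that some stationary class $\Gamma$ has the following property.
\begin{enumerate}
\item[$(*)$] Whenever $\fN\in\Gamma$ and $f\colon A\to B$ is a $\cK$-morphism in $\fN$, the restriction $f\restriction\fN\colon\fN\cap A\to\fN\cap B$ and the substructure inclusions $\fN\cap A\subseteq A$ and $\fN\cap B\subseteq B$ lie in $\cC$. Moreover, if $P$ is the $\cC$-pushout of $A\leftarrow\fN\cap A\rightarrow\fN\cap B$, then the canonical maps $A\to P$ and $P\to B$ lie in $\cK$.
\end{enumerate}
Then $\cK$ is $\lambda$-stable. In fact, over any object of size at most $\lambda$ there are at most $\lambda$ Galois types of sequences of length $<\kappa$.
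\end{theorem}

\begin{proof}
Given $(\bar b,f)$, choose $\fN\in\Gamma$ containing $f$ and the terms of $\bar b$. Then $(*)$ gives a small factorization with code $(\fN\cap A,\ \fN\cap B,\ f\restriction\fN,\ \bar b)$. Apply Lemma \ref{lem_count}.
\end{proof}

\begin{remark}\label{rem_iso}
The statement of \cite[Theorem 5.2]{Cox} asks only that $\cK$ be closed under the isomorphisms of $\cC$. Closure under isomorphisms of structures is used tacitly there, to move $B$ inside $\lambda$. It cannot simply be omitted: if $\cK=\cC$ is the category of sets and inclusions, then the listed hypotheses hold, but there is a proper class of types over every object.

Our proof also covers the reading in which only $\cK$ is closed under isomorphisms of structures and Cox's hypothesis at $\lambda$ is kept. That hypothesis gives a set $\mathfrak{M}$ of size at most $\lambda$, containing the elements of $A$ and the terms of $\bar b$, such that $f$ factors in $\cK$ as $A\to\mathfrak{M}\cap B\subseteq B$. By \eqref{eq_gtp} we may therefore assume $B\subseteq\lambda$. Then $B_0=\fN\cap B$ needs no renaming, and the renaming was our only use of the closure of $\cC$.
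\end{remark}

\section{Purity and elementary substructures}\label{sec_purity}

A submodule or subact $A\subseteq B$ is \textbf{pure} if every finite system of equations with parameters in $A$ that is solvable in $B$ is solvable in $A$. For modules this is equivalent to the following condition \cite[2.19]{GT}:
\begin{equation}\label{eq_hom}
\Hom(F,B)\to\Hom(F,B/A)\ \text{ is surjective for every finitely presentable }F.
\end{equation}
An inclusion in $\Qcoh(\cR)$ is \textbf{geometrically pure} if it is pure at every vertex. For a quasicompact semi-separated scheme $X$, an inclusion in $\Qcoh(X)$ is \textbf{categorically pure} if it satisfies \eqref{eq_hom}. We use one standard fact about such schemes: if $F$ is finitely presentable in $\Qcoh(X)$, then $F(U)$ is a finitely presented $\mathcal{O}_X(U)$-module for every affine open $U$ \cite[Proposition 3.7]{EEO}.

\begin{lemma}\label{lem_pure}
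Fix one of these notions of purity, and let $A\subseteq P\subseteq B$ be subobjects.
\begin{enumerate}[label=(\alph*)]
\item If $A$ is pure in $B$, then $A$ is pure in $P$.
\item For modules and sheaves, if $A$ is pure in $B$ and $P/A$ is pure in $B/A$, then $P$ is pure in $B$.
\item If $A$ is an elementary substructure of $B$, then $A$ is pure in $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is immediate from the definitions. For (b), compose the surjections
\[
\Hom(F,B)\to\Hom(F,B/A)\to\Hom(F,B/P),
\]
working at each vertex in the geometric case.

Part (c) is immediate except for categorical purity. In that case let $F$ be finitely presentable. Cover $X$ by $U_1,\dots,U_n\in\cQ$, cover each $U_i\cap U_k$ by finitely many $W\in\cQ$, and fix finite presentations of the modules $F(U_i)$, with generators $\bar x_i$. On each such $W$ we have $\bar x_k|_W=\rho\,\bar x_i|_W$ for some matrix $\rho$ over $\mathcal{O}_X(W)$. By gluing, a morphism from $F$ to a quasicoherent $M$ amounts to tuples $\bar m_i$ in $M(U_i)$ that satisfy the defining relations of $F(U_i)$ and the equations $\bar m_k|_W=\rho\,\bar m_i|_W$. This is a finite system $T(\bar m)=0$, where $T$ is a tuple of additive $\cL$-terms that does not depend on $M$.

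Given $u\colon F\to B/A$, lift the corresponding tuple to a tuple $\bar m$ in $B$. Then $T(\bar m)$ lies in $A$, so by elementarity $T(\bar m)=T(\bar a)$ for some $\bar a$ in $A$. The tuple $\bar m-\bar a$ defines a lifting of $u$.
\end{proof}

For acts, the next lemma takes the place of (b). It is known (see \cite{CFKMR}), and we include a proof.

\begin{lemma}\label{lem_acts}
If $S$ is linearly ordered and $A,C$ are pure subacts of $B$, then $P=A\cup C$ is pure in $B$.
\end{lemma}

\begin{proof}
Consider a finite system of equations of the forms $sx=ty$ and $sx=p$, with $p\in P$, and let $(b_x)$ be a solution in $B$. Whenever both sides of an equation $sx=ty$ take a value $p\in P$, replace that equation by $sx=p$ and $ty=p$. It suffices to solve the new system in $P$. Treating its components separately, we may assume that the remaining equations $sx=ty$ connect all the unknowns.

If $sb\notin P$, then $Sb\cap P=Ssb\cap P$, because $tb\in P$ rules out $s\in St$ and so forces $t\in Ss$. Hence the set $D=Sb_x\cap P$ is the same for all unknowns $x$, and it contains every parameter. Of any two elements of $Sb_x$, one is a multiple of the other. So $D$ cannot meet both $A\setminus C$ and $C\setminus A$, and it lies in $A$ or in $C$. The purity of that subact gives a solution.
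\end{proof}

\section{Proof of Theorem \ref{thm_applications}}\label{sec_proof}

Let $\cC$ be the ambient category of modules, sheaves or acts, let $\cK$ be one of the three categories in the theorem, and let $\Gamma$ witness \eqref{eq_Kap}. By Lemma \ref{lem_count}, it suffices to find a small factorization of each pair $(\bar b,f)$. We may assume that $f$ is an inclusion $A\subseteq B$. Let $\pi\colon B\to B/A$ be the projection.

Apply \eqref{eq_stat} to the small set consisting of $A$, $B$, $B/A$, the terms of $\bar b$, the map $\pi$, a set-theoretic section of $\pi$, and Skolem functions for $B$ and $B/A$. With the resulting $\fN\in\Gamma$, put
\[
B_0=\fN\cap B,\qquad A_0=\fN\cap A=A\cap B_0,\qquad P=A+B_0.
\]
By \eqref{eq_Kap}, $A_0$ and $B_0$ belong to $\bK$. In particular they are subobjects, and by \eqref{eq_sum} $P$ is the pushout of $A\leftarrow A_0\rightarrow B_0$. Since $\fN$ is closed under $\pi$ and its section,
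\[
P/A=\pi[B_0]=\fN\cap(B/A).
\]
Closure under the Skolem functions makes $B_0\subseteq B$ and $P/A\subseteq B/A$ elementary, so both are pure by Lemma \ref{lem_pure}(c). As $\bar b$ lies in $B_0$, it remains only to check that the inclusions $A\subseteq P\subseteq B$ are in $\cK$.

\smallskip
\textbf{Mono.} The subobject $B_0\in\bK$ is pure in $P$ by Lemma \ref{lem_pure}(a), and $P/B_0\cong A/A_0\in\bK$ by \eqref{eq_sum} and \eqref{eq_Kap}. Closure under pure extensions gives $P\in\bK$.

\smallskip
\textbf{Pure.} Now $A$ is also pure in $B$, and hence in $P$. Moreover $P$ is pure in $B$, by Lemma \ref{lem_pure}(b) for modules and sheaves, and by Lemma \ref{lem_acts} for acts.

\smallskip
\textbf{$\bK$-Pure.} Now also $B/A\in\bK$. Applying \eqref{eq_Kap} to $B/A$ shows that $P/A$ and $B/P\cong(B/A)/(P/A)$ belong to $\bK$. \qed

\section{Removing uniformity for modules}

This section is a by-product and is not needed above. A class $\bK$ is \textbf{${<}\kappa$-Stationary Kaplansky} if \eqref{eq_Kap} holds with a stationary class $\Gamma_K$ that may depend on $K\in\bK$. Cox conjectures that this is strictly weaker than the uniform property \cite[Section 2.2]{Cox}. For the stability of classes of modules, the difference does not matter.

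\begin{proposition}
In $R$-Mod, Theorem \ref{thm_applications} remains true if $\bK$ is only ${<}\kappa$-Stationary Kaplansky.
\end{proposition}

\begin{proof}
Choose $\fN$ as in Section \ref{sec_proof}, but from $\Gamma_{B/A}$ in the $\bK$-Pure case and from $\Gamma_{A\oplus B}$ in the other two. (Split extensions are pure, so $\bK$ is closed under finite direct sums.) The purity statements are unaffected. In the $\bK$-Pure case we still have $P/A,B/P\in\bK$, and $P\in\bK$ because it is a pure extension of $A$ by $P/A$. So Lemma \ref{lem_count} applies.

In the other two cases $\fN\cap(A\oplus B)=A_0\oplus B_0$, so $A_0\oplus B_0$ and $(A/A_0)\oplus(B/B_0)$ belong to $\bK$. Put
\[
Y=A_0\oplus(B/B_0),\qquad Z=B_0\oplus(A/A_0).
\]
Then $Y\oplus Z\in\bK$. Also $P\oplus Y\in\bK$, since it is a pure extension of $B_0\oplus A_0$ by $(A/A_0)\oplus(B/B_0)$.

Although $P$ itself may lie outside $\bK$, the code still determines the type. If a pair $(\bar b',A\subseteq B')$ yields the same code, then $P$ embeds in $B'$ over $A$ by a map sending $\bar b$ to $\bar b'$, and this embedding is pure in the Pure case. With $A$ placed in the first summand throughout, the $\cK$-morphisms
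\[
B\longrightarrow B\oplus Y\oplus Z\longleftarrow P\oplus Y\longrightarrow B'\oplus Y\oplus Z\longleftarrow B'
\]
show that $\bar b$ and $\bar b'$ have the same Galois type. The count of codes in Lemma \ref{lem_count} finishes the proof.
\end{proof}

\end{document}
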